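\documentclass[a4paper,oneside]{amsart}

\usepackage{geometry}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[dfn]{Remark}

\newcommand{\R}{\mathbf{R}}
\renewcommand{\sl}{\mathfrak{sl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\e}{\mathrm{e}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\diag}{diag}

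\title[Conformal flatness for essential actions of $\PSL(2,\R)$]{An elementary proof of conformal flatness for essential actions of $\PSL(2,\R)$ on analytic Lorentz manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of V. Pecastaing states that a compact real-analytic Lorentz manifold of dimension at least $3$ is conformally flat if a Lie group locally isomorphic to $\PSL(2,\R)$ acts on it conformally and essentially. We give a short proof, which uses only classical facts of conformal geometry and linear algebra. It consists in following the first non-zero derivative of the conformal curvature along one orbit of a hyperbolic flow, inside the zero set of a unipotent vector field.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper deals with the influence of a group of conformal transformations on the local geometry of a compact Lorentz manifold. The model for such questions is the theorem of Ferrand and Obata (\cite{ferrand}, \cite{obata71}), conjectured by Lichnerowicz: the round sphere is the only compact Riemannian conformal structure whose automorphism group preserves no metric of the conformal class. The Lorentzian counterpart of the conjecture (\cite{dambra_gromov}) asks for a local conclusion:

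\medskip

\noindent\textit{Suppose that no metric in the conformal class of a compact Lorentz manifold is invariant under the conformal group. Must the manifold be conformally flat?}

\medskip

Here the conformal class of $g$ is $[g]=\{\varphi g \ : \ \varphi>0 \text{ smooth}\}$, and \textit{conformally flat} means locally conformally diffeomorphic to Minkowski space.

\begin{dfn}
A conformal action of a group $H$ on $(M,g)$ is \textit{inessential} when $[g]$ contains an $H$-invariant metric, and \textit{essential} otherwise.
\end{dfn}

For real-analytic metrics, the question is settled in dimension $3$ (\cite{frances_melnick3d}) and when the fundamental group is finite (\cite{melnick_pecastaing}). It is also known that on a compact analytic Lorentz manifold which is not conformally flat, every conformal vector field is \textit{locally} inessential (\cite{dfmpz}). For actions of simple Lie groups, the case of maximal real rank was treated in \cite{bader_nevo} and \cite{frances_zeghib}. At the other end lies the following result, of which we give a new proof.

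\begin{thm}[Pecastaing, \cite{pecastaing17}]
\label{thm:main}
Let $H$ be a connected Lie group locally isomorphic to $\PSL(2,\R)$, acting faithfully and conformally on a compact, connected, real-analytic Lorentz manifold $(M,g)$ of dimension $n\geq 3$. Then the action is inessential or $(M,g)$ is conformally flat.
\end{thm}

We know of two earlier proofs. The one in \cite{pecastaing17} works in the Cartan bundle of the conformal structure. It relies on a version of Zimmer's embedding theorem (\cite{bader_frances_melnick}), on the linearization of the action near its fixed points (\cite{frances_zeghib}), on the theorem of Frances and Melnick about non-linearizable conformal vector fields (\cite{frances_melnick13}) for orbits of dimension $1$, and on Gromov's Frobenius theorem (\cite{gromov}, \cite{melnick}) for orbits of dimension $2$. The second proof, also due to Pecastaing (\cite{pecastaing18}), replaces the Frobenius theorem by Pesin theory, and has the merit of covering smooth metrics.

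The proof below uses none of these tools, and it handles orbits of dimension $1$ and $2$ by one argument. It does not recover the smooth theorem of \cite{pecastaing18}, see Remark \ref{rem:smooth}.

\subsection*{Organization of the proof}

Let $(X,Y,Z)$ be an $\sl(2)$-triple of vector fields generating the action. In Section \ref{s:inessential}, we show that $Y$ has a zero if the action is essential. In Section \ref{s:fixed}, we show that this zero $x$ can be chosen so that $Z_x\neq 0$.

The main step is Section \ref{s:main}. If $M$ is not conformally flat, the conformal curvature has a first non-zero derivative $T$ at $x$. Both $Z_x$ and $T$ are annihilated by the square of the linear part of $Y$. We deduce that the flow of $-X$ can shrink them only through its conformal factor. Now this flow does shrink $Z_x$, so the factor tends to $0$. This makes the image of $T$ unbounded, which is impossible on a compact manifold. The argument requires the linear part of $Y$ to be non-zero at all the zeros of $Y$, and we check this in Section \ref{s:order2}.

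The general plan (find a point with non-discrete stabilizer, avoid the fixed points, then play a contraction against the curvature) is that of \cite{pecastaing17}, and Proposition \ref{prop:order2} is a weak form of a result of \cite{frances_melnick13}. Other borrowings are indicated where they occur. As far as we know, the argument of Section \ref{s:main} is new.

\subsection*{Conventions and notations}

Throughout, $(M,g)$ is a smooth, compact, connected Lorentz manifold of dimension $n\geq 3$, with Levi-Civita connection $\nabla$, and $H$ is a connected Lie group locally isomorphic to $\PSL(2,\R)$ which acts faithfully and conformally on it. Analyticity is used only in Section \ref{ss:conclusion}.

We regard the Lie algebra $\h$ of $H$ as an algebra of conformal vector fields. We fix an \textit{$\sl(2)$-triple} $(X,Y,Z)$ spanning it, which means that
\[
[X,Y]=Y,\qquad [X,Z]=-Z,\qquad [Y,Z]=X .
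\]
The flow of a vector field $A$ is written $\phi_A^t$, and we put $\phi^t:=\phi_X^{-t}$ and $x^t:=\phi^t(x)$. Since $(\phi_A^t)_*=\e^{-t\ad A}$ on $\h$, we have
\begin{gather}
\phi^t_*X=X,\qquad \phi^t_*Y=\e^{t}Y,\qquad \phi^t_*Z=\e^{-t}Z, \label{eq:flowX}\\
(\phi_Y^s)_*Y=Y,\qquad (\phi_Y^s)_*X=X+sY,\qquad (\phi_Y^s)_*Z=Z-sX-\tfrac{s^2}{2}Y. \label{eq:flowY}
\end{gather}
The \textit{conformal factor} $\lambda(x,t)>0$ is defined by $[(\phi^t)^*g]_x=\lambda(x,t)^2g_x$.

If a conformal vector field $A$ vanishes at $x$, its \textit{linear part} at $x$ is the endomorphism $L^A_x:v\mapsto-\nabla_vA$ of $T_xM$. It satisfies $L^A_x(V_x)=[A,V]_x$ for every vector field $V$, and $\d_x\phi_A^t=\exp(-tL_x^A)$. In particular, it lies in $\R\id\oplus\,\so(T_xM,g_x)$. By the Jacobi identity, $A\mapsto L_x^A$ is a morphism of Lie algebras on the fields vanishing at $x$.

The \textit{conformal curvature} $W$ is the Weyl tensor if $n\geq4$ (three covariant indices and one contravariant), and the Cotton tensor if $n=3$ (three covariant indices). We use the following classical facts (see for instance \cite{besse}, Ch.~1, and \cite{kobayashi}, Ch.~I and IV).

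\begin{itemize}
\item[(F1)] $W$ is invariant under conformal diffeomorphisms, and it vanishes identically if and only if $(M,g)$ is conformally flat.
\item[(F2)] A conformal vector field of $M$ whose $2$-jet vanishes at one point is zero.
\item[(F3)] Let $Q(u)=\langle u,u\rangle$ be a Lorentz quadratic form on $\R^n$, $n \geq 3$. The conformal vector fields of $(\R^n,Q)$ whose components are homogeneous polynomials of degree $2$ are the fields $u\mapsto Q(u)b-2\langle b,u\rangle u$, with $b\in\R^n$.
\item[(F4)] Conformal diffeomorphisms send light-like geodesics to light-like geodesics, up to parametrization.
\end{itemize}

\section{A criterion for inessential actions}
\label{s:inessential}

It is proved in \cite{pecastaing17} that locally free actions of $H$ are inessential. We need a slightly stronger statement, which has a direct proof.

\begin{prop}
\label{prop:inessential}
If $Y$ vanishes nowhere, then the action of $H$ is inessential.
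\end{prop}

The three steps of the proof use familiar devices. The first is in the spirit of \cite{adams_stuck}, Lemma 6.5. The second is Kowalsky's argument (\cite{kowalsky}, see \cite{bader_nevo} for its conformal version). The third ends with the rescaling of \cite{obata70}.

\begin{proof}
\textit{Step 1: $X$ and $Y$ are everywhere linearly independent.} Suppose that $X_x=aY_x$. By \eqref{eq:flowY}, we then have $X=(a-s)Y$ at the point $\phi_Y^s(x)$, for all $s\in\R$. This is absurd: by compactness, $X$ is bounded and $Y$ is bounded away from $0$.

\smallskip

\textit{Step 2: $g(Z,Z)=0$ everywhere.} A Lorentz vector space contains no totally isotropic plane. By Step 1, the continuous function
\[
m:=|g(X,X)|+|g(X,Y)|+|g(Y,Y)|
\]
is therefore positive. Fix $x\in M$. For $t\geq0$, the relations \eqref{eq:flowX} give
\[
m(x^t)\leq\lambda(x,t)^2\,m(x)\qquad\text{and}\qquad g_{x^t}(Z,Z)=\e^{2t}\lambda(x,t)^2\,g_x(Z,Z).
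\]
As $m$ has a positive minimum, the inequality shows that $\lambda(x,t)$ is bounded away from $0$ for $t\geq 0$. As $g(Z,Z)$ is bounded, the equality then forces $g_x(Z,Z)=0$.

\smallskip

\textit{Step 3: the invariant metric.} The flow of $Y$ being conformal, $Z-sX-\frac{s^2}{2}Y$ is everywhere isotropic for each $s$, by \eqref{eq:flowY} and Step 2. Expanding in powers of $s$, we find
\[
g(Z,Z)=g(X,Z)=g(X,Y)=g(Y,Y)=0,\qquad g(Y,Z)=g(X,X).
\]
In other words, $g(A,A')=g(X,X)B(A,A')$ for all $A,A'\in\h$, where $B$ is the Killing form normalized by $B(X,X)=1$. Moreover $|g(X,X)|=m>0$. So $g_0:=g/m$ belongs to $[g]$, and $g_0(A,A')=\pm B(A,A')$, with a constant sign. For $h\in H$, the map $h_*$ is an automorphism of $\h$, so it preserves $B$. Hence $(h^*g_0)(X,X)=g_0(X,X)\neq0$. Since $h^*g_0$ is conformal to $g_0$, the two metrics are equal.
\end{proof}

\section{Zeros of $Y$ near fixed points}
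\label{s:fixed}

For an essential action, Proposition \ref{prop:inessential} provides a zero of $Y$. If this point is fixed by the whole group, we find a better one by moving along a light-like geodesic.

\begin{prop}
\label{prop:point}
If the action of $H$ is essential, there exists $x\in M$ such that $Y_x=0$ and $Z_x\neq0$.
\end{prop}

\begin{proof}
Let $p$ be a zero of $Y$. We may assume that $Z_p=0$. Then $X=[Y,Z]$ also vanishes at $p$, and $A\mapsto L_p^A$ is a representation of $\h$ on $T_pM$. Since $\h=[\h,\h]$, it takes values in $\so(T_pM,g_p)$. It is not trivial. Otherwise, in a chart $u$ centered at $p$, all the fields of $\h$ would be $O(|u|^2)$ and their brackets $O(|u|^3)$, so that $[\h,\h]=0$ by (F2). Consequently, it has a highest weight vector of positive weight, that is, a vector $v\neq0$ such that
\[
L_p^Yv=0\qquad\text{and}\qquad L_p^Xv=av,\quad a>0 .
\]
Because $L_p^X$ is skew-symmetric, $v$ is light-like.

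Let $\gamma(s)$ be the geodesic with $\gamma'(0)=v$. The flows of $X$ and $Y$ fix $p$ and preserve the line $\R v$. By (F4), $X$ and $Y$ are thus tangent to a small embedded arc $\Delta=\gamma([-\epsilon,\epsilon])$. On this arc, write $X=\xi(s)\partial_s$ and $Y=\eta(s)\partial_s$. We have $\xi(0)=\eta(0)=0$ and $\xi'(0)=-a<0$. If $\epsilon$ is small enough, $\xi$ vanishes only at $0$, the function $f:=\eta/\xi$ extends smoothly to $\Delta$, and $\phi_X^t(\Delta)\subset\Delta$ for $t\geq0$.

Since $Y=fX$ on $\Delta$, the relation $[X,Y]=Y$ reads $X\cdot f=f$. Hence $f\circ\phi_X^t=\e^tf$ for all $t\geq0$, and since $f$ is bounded, $f=0$. At $x:=\gamma(\epsilon)$ we therefore have $Y_x=0$ and $L_x^Y(Z_x)=X_x\neq0$, whence $Z_x\neq0$.
\end{proof}

\section{Proof of the main theorem}
\label{s:main}

We need two more ingredients. The first is a local statement, whose proof is deferred to Section \ref{s:order2}.

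\begin{prop}
\label{prop:order2}
Let $A$ be a non-zero conformal vector field of $M$. If $A_p=0$ and $L_p^A=0$, then $W$ vanishes to infinite order at $p$.
\end{prop}

The second is an inequality of linear algebra.

\subsection{An estimate in the Lorentz group}

Let $(E,\langle\cdot,\cdot\rangle)$ be a Lorentz vector space of dimension $n$. The group $O(E)$ and its Lie algebra $\so(E)$ act naturally on the tensor spaces $E^{\otimes p}\otimes(E^*)^{\otimes q}$. We endow each of these spaces with an arbitrary norm.

\begin{lem}
\label{lem:estimate}
Let $L\in\so(E)$ be nilpotent and non-zero, and let $\tau$ be a non-zero tensor such that $L\cdot(L\cdot\tau)=0$. There exist $C>0$ and an integer $j\geq0$ such that
\[
\|r\cdot\tau\|\geq C\,\|rLr^{-1}\|^{j}\qquad\text{for all } r\in O(E).
\]
\end{lem}

\begin{proof}
We first recall the normal form of $L$. The subspace $\ker L\cap\Ima L$ is non-zero, and it is isotropic because $\ker L=(\Ima L)^\perp$. Let $e_1$ span it. On the Euclidean space $e_1^\perp/\R e_1$, $L$ induces a map which is skew-symmetric and nilpotent, hence zero. It follows that $Lv=\langle v,e_2\rangle e_1-\langle v,e_1\rangle e_2$ for some space-like $e_2\in e_1^\perp$, which is a unit vector once $e_1$ is suitably rescaled. Complete $(e_1,e_2)$ into a basis in which the quadratic form is $2u_1u_n+u_2^2+\cdots+u_{n-1}^2$. Then $Le_2=e_1$, $Le_n=-e_2$, and $L$ kills the other $e_i$. If $D=\diag(1,0,\ldots,0,-1)$ and ${}^t\!L$ is the transposed matrix, then $(D,L,{}^t\!L)$ is an $\sl(2)$-triple of $\so(E)$.

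The choice of norms only affects $C$, so we take the Euclidean norms defined by this basis. The tensor space containing $\tau$ is the orthogonal sum of the eigenspaces $V_i$ of $D$, with integer eigenvalues $i$, and $L\cdot V_i\subset V_{i+1}$. By the representation theory of $\sl(2,\R)$, the $2i$-th power of the action of $L$ is injective on $V_{-i}$ for $i\geq1$. A fortiori, so is its square. Therefore $\tau$ has no component of negative weight:
\[
\tau=\tau_j+\tau_{j+1}+\cdots,\qquad\text{with }\tau_i\in V_i,\quad\tau_j\neq0,\quad j\geq0 .
\]

Let $\n=\{A\in\so(E) : [D,A]=A\}$. This is an abelian subalgebra containing $L$. By the Iwasawa decomposition, every $r\in O(E)$ can be written $r=\kappa\,\e^{sD}\e^{A}$, where $A\in\n$, $s\in\R$, and $\kappa\in O(E)$ preserves the Euclidean norms. Since $A$ commutes with $L$, we have $\|rLr^{-1}\|=\e^s\|L\|$. Since $A$ raises weights, the component of $\e^A\cdot\tau$ in $V_j$ is still $\tau_j$, so that $\|r\cdot\tau\|\geq\e^{js}\|\tau_j\|$. The lemma follows, with $C=\|\tau_j\|/\|L\|^j$.
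\end{proof}

\subsection{Vanishing of the conformal curvature}
\label{ss:conclusion}

We now prove Theorem \ref{thm:main}. Suppose that $(M,g)$ is analytic, that the action is essential and, for a contradiction, that $(M,g)$ is not conformally flat. By (F1), $W$ is a non-zero analytic tensor on a connected manifold, so it vanishes to infinite order at no point.

Let $N$ be the zero set of $Y$, and write $L_y:=L_y^Y$ for $y\in N$. By Proposition \ref{prop:order2}, \textit{$L_y$ is non-zero at every point of the compact set $N$}. As $\phi^t_*Y=\e^tY$, the flow $\phi^t$ preserves $N$, and
\begin{equation}
\label{eq:L}
\d_y\phi^t\circ L_y\circ(\d_y\phi^t)^{-1}=\e^tL_{y^t}\qquad\text{for all } y\in N.
\end{equation}
Letting $t\to-\infty$, we see that all the eigenvalues of $L_y$ are zero. So $L_y$ is nilpotent. In particular it has trace zero, hence belongs to $\so(T_yM,g_y)$.

By Proposition \ref{prop:point}, there is $x\in N$ with $Z_x\neq0$. Put $E=T_xM$ and $L=L_x$.

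\subsubsection*{Two tensors to which Lemma \ref{lem:estimate} applies}

The first is the vector $Z_x$. Indeed, $LZ_x=[Y,Z]_x=X_x$ and $LX_x=[Y,X]_x=-Y_x=0$.

The second is $T:=(\nabla^kW)_x$, where $k\geq0$ is the least integer for which this tensor is non-zero. At a point where the derivatives of $W$ of order less than $k$ vanish, $\nabla^kW$ is given in any chart by the $k$-th partial derivatives of the components of $W$, so it does not depend on the connection. Since $W$ is conformally invariant, it follows that
\begin{equation}
\label{eq:T}
\d_xh\cdot T=(\nabla^kW)_{h(x)}\qquad\text{for all } h\in H.
\end{equation}
Taking $h=\phi_Y^s$, which fixes $x$ with differential $\e^{-sL}$, we obtain $L\cdot T=0$.

Note that a homothety $\lambda\id$ of $E$ multiplies $Z_x$ by $\lambda$ and $T$ by $\lambda^{-w}$, where $w=k+2$ if $n\geq4$ and $w=k+3$ if $n=3$. In both cases, $w>0$.

\subsubsection*{The contradiction}

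As $M$ is compact, we can choose linear isometries $\beta_t:T_{x^t}M\to E$, for $t\geq0$, such that $\beta_t$ and $\beta_t^{-1}$ are uniformly bounded with respect to an auxiliary Riemannian metric (use finitely many local orthonormal frames; no continuity in $t$ is needed). Write
\[
\beta_t\circ\d_x\phi^t=\lambda_t\,r_t,\qquad\text{where }\lambda_t=\lambda(x,t)\text{ and } r_t\in O(E).
\]
By \eqref{eq:L}, $r_tLr_t^{-1}=\e^t\beta_tL_{x^t}\beta_t^{-1}$. This stays away from $0$ for $t\geq0$, because $L_y$ does not vanish on the compact set $N$. Lemma \ref{lem:estimate} then gives $c>0$ such that
\[
\|r_tZ_x\|\geq c\qquad\text{and}\qquad\|r_t\cdot T\|\geq c\qquad\text{for all } t\geq0 .
\]
Using \eqref{eq:flowX} and \eqref{eq:T}, together with the boundedness of $Z$ and $\nabla^kW$ on $M$, we get, as $t\to+\infty$,
\begin{align*}
c\,\lambda_t&\leq\|\lambda_t\,r_tZ_x\|=\e^{-t}\|\beta_tZ_{x^t}\|=O(\e^{-t}),\\
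c\,\lambda_t^{-w}&\leq\|\lambda_t^{-w}\,r_t\cdot T\|=\|\beta_t\cdot(\nabla^kW)_{x^t}\|=O(1).
\end{align*}
The first line says that $\lambda_t\to0$, and the second that $\lambda_t$ stays away from $0$. This contradiction proves Theorem \ref{thm:main}. \qed

\begin{rem}
\label{rem:smooth}
Analyticity served only to exclude the points where $W$ vanishes to infinite order. For a smooth metric and an essential action, the proof shows that such a point exists. By \cite{pecastaing18}, $W$ is then in fact identically zero.
\end{rem}

\section{Zeros with trivial linear part: Proof of Proposition \ref{prop:order2}}
\label{s:order2}

Under the hypothesis of Proposition \ref{prop:order2}, Frances and Melnick proved that $p$ lies in the closure of a conformally flat open set (\cite{frances_melnick13}, see also \cite{cap_melnick}). Our weaker statement can be read on Taylor expansions. The point is that an inversion turns the leading term of $A$ into a translation.

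Take a chart $u$ centered at $p$, and let $Q(u)=\langle u,u\rangle$ be the constant metric $g_p$ on $\R^n$. By hypothesis, $A=A_2+O(|u|^3)$, where the components of $A_2$ are homogeneous polynomials of degree $2$, and $A_2\neq0$ by (F2). In the equation $\mathcal{L}_Ag=\sigma g$, which expresses that $A$ is conformal, the terms of degree $0$ give $\sigma(0)=0$, and those of degree $1$ show that $A_2$ is conformal for $Q$. By (F3),
\[
A_2(u)=Q(u)b-2\langle b,u\rangle u\qquad\text{for some } b\neq0 .
\]
Suppose that $W$ does not vanish to infinite order at $p$. Then $W=W_k+O(|u|^{k+1})$ for some $k\geq 0$, where $W_k\neq0$ is a tensor field whose components are homogeneous polynomials of degree $k$. By (F1), $\mathcal{L}_AW=0$, and the terms of degree $k+1$ in this equation give $\mathcal{L}_{A_2}W_k=0$.

The inversion $I(u)=u/Q(u)$ is an involution of $\{Q\neq0\}$, with
\[
\d_uI(v)=\frac{Q(u)v-2\langle v,u\rangle u}{Q(u)^2},\qquad(\d_uI)^{-1}(v)=Q(u)v-2\langle v,u\rangle u .
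\]
The second formula shows that $I$ exchanges $A_2$ and the constant vector field $b$. Consequently, the components of the non-zero tensor field $I^*W_k$ are annihilated by the directional derivative $\partial_b$. The same formulas show that each of these components is a polynomial divided by a power of $Q$, and that it is homogeneous of degree $-k-4$ if $n\geq4$, and $-k-6$ if $n=3$. Indeed, $W_k(I(u))$ has degree $-k$, each covariant index contributes $-2$, and a contravariant index contributes $+2$.

Choose a non-zero component. Its degree being negative, it is not a polynomial. So it can be written $P/Q^l$, where $l\geq1$ and $P$ is a polynomial not divisible by $Q$. The equation $\partial_b(P/Q^l)=0$ becomes
\[
Q\,\partial_bP=2l\,\langle b,u\rangle\,P .
\]
Now $Q$ has rank $n\geq3$, so it is irreducible, hence prime, in $\R[u_1,\ldots,u_n]$. Yet it divides neither $P$ nor the non-zero linear form $\langle b,u\rangle$. This is a contradiction. \qed

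\end{document}
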